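\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\To}{\longrightarrow}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\E}{\mathscr E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Twisted noncommutative $L^p$ spaces\\ and the flow of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-extension of a bimodule $X$ is an exact sequence of quasi Banach bimodules $0\To X\To Z\To X\To 0$. We classify the self-extensions of the Haagerup space $L^p(M)$ for $1<p<\infty$ and every factor $M$ of type $\II_\infty$ or $\III$ with separable predual. The complete invariant is an entropy function on the normal states of $M$, and every such function occurs. Consequently the space of extensions depends only on the flow of weights, and
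$$
\dim\Ext(L^p(M))=\begin{cases}1&\text{if $M$ is of type $\III_\lambda$, $0<\lambda\le1$},\\
\infty&\text{if $M$ is of type $\III_0$ or $\II_\infty$}.\end{cases}
$$
In the first case the noncommutative Kalton--Peck space is, up to isomorphism, the only nontrivial twisted sum of the bimodule $L^p(M)$ with itself. No injectivity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra and $L^p=L^p(M)$ its Haagerup space. We study exact sequences of quasi Banach $M$-bimodules and continuous homomorphisms
$$
0\To L^p\To Z\stackrel{\pi}{\To}L^p\To0 .
$$
Two such \emph{extensions} are equivalent if an isomorphism of their middle terms induces the identity at both ends. Under Baer sum the equivalence classes form a linear space, written $\Ext(L^p)$. Its zero is the class of the extensions in which $\pi$ has a continuous bimodule right inverse.

\subsection{Summary}
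We determine $\Ext(L^p)$ for factors of type $\II_\infty$ or $\III$. The guiding principle is that an extension is determined by the way in which bounded liftings fail to be additive on orthogonal vectors. This failure can be recorded by a scalar function that obeys the grouping rule of Shannon's entropy.

Section~\ref{sec:ent} introduces the space $\E(M)$ of these entropies, attaches an entropy to each extension of $L^2$, and states the classification (Theorem~\ref{main}). The basic tool is a section of $\pi$ which is unitarily equivariant and H\"older continuous of exponent $3/4$.

In Section~\ref{sec:mod} we show that every extension is compatible with the modular group. This is the main difficulty in type $\III$: modular automorphisms need not be approximately inner, so nothing in the definition makes them act on $Z$. The proof cuts operators into narrow spectral pieces, and it works because $3/4>2/3$.

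Section~\ref{sec:triv} uses this to prove that an extension with trivial entropy splits. Section~\ref{sec:real} shows that every entropy comes from an extension, and that in type $\III_\lambda$ with $\lambda>0$ there is essentially only Shannon's. In Section~\ref{sec:p} we pass from $L^2$ to $L^p$, and in Section~\ref{sec:flow} we express $\E(M)$ through the flow of weights. Altogether, for $1<p<\infty$,
$$
\Ext(L^p)\cong\E(M),\qquad
\dim\E(M)=\begin{cases}1&\text{in type $\III_\lambda$, $0<\lambda\le1$},\\
\infty&\text{in types $\III_0$ and $\II_\infty$}.\end{cases}
$$

\subsection{Background}
Nontrivial twisted Hilbert spaces were found by Enflo, Lindenstrauss and Pisier \cite{elp} and by Kalton and Peck \cite{kp}. Kalton \cite{k-trace,k-diff} related the two-sided centralizers of the Schatten classes to symmetric centralizers on $\ell^p$. Cabello S\'anchez completed this correspondence and described the extensions between Schatten classes in \cite{c2}, which is our starting point. As observed there, little is known for general von Neumann algebras.

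What is available for bimodules consists mainly of constructions. Cabello S\'anchez, Castillo, Goldstein and Su\'arez \cite{ccgs} transferred symmetric centralizers to all semifinite algebras and left open the existence of bimodule extensions in type $\III$. Cabello S\'anchez \cite{c-kp} then produced a nontrivial one, the noncommutative Kalton--Peck space $Z_p(M)$. We know of no earlier computation of $\Ext(L^p)$ for any factor of type $\III$.

Several of our methods have precedents. The passage between extensions and quasilinear functions on $L^1$ comes from \cite{k-trace,k-diff,c2}, and the change of exponent by a Hom functor from \cite{c1,c2}. Section~\ref{sec:lambda} is a variant of Faddeev's characterization of entropy \cite{fad}. Proposition~\ref{folner} is inspired by Haagerup's reduction method \cite{hjx}. The vectors $z_r$ in Lemma~\ref{blocks} imitate the bicentralizer flow of \cite{ahhm}. That lemma is related to Connes' bicentralizer problem, recently solved by Houdayer and Marrakchi \cite{hm}; see \cite{oai} for an approach through shrinking spectral bands. We do not use its solution.

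\subsection{Notation and conventions}
\begin{itemize}
\item From now on $M$ is a factor of type $\II_\infty$ or $\III$ with separable predual. We identify $L^1$ with $M_*$ and write $H=L^2$, with $\la\xi,\eta\ra=\tr(\eta^*\xi)$. Our reference for modular theory is \cite{tak}.
\item $v_1,v_2,\dots$ are isometries in $M$ with orthogonal ranges, and $x_1\oplus\dots\oplus x_n=\sum v_ix_iv_i^*$. The $i$-th diagonal entry of $x$ is $v_i^*xv_i$.
\item $\f\in L^1_+$ is \emph{equivalent} to $v\f v^*$ whenever $v$ is a partial isometry with $v^*v\f=\f$.
\item A homogeneous map $\Phi$ is \emph{quasilinear} with constant $Q$ if
$$\|\Phi(x+y)-\Phi x-\Phi y\|\le Q(\|x\|+\|y\|).$$
\item We use Kalton's theorem \cite{k78}: if a Banach space $X$ has nontrivial type, every scalar quasilinear $\Phi$ on a dense subspace satisfies $|\Phi x-\ell x|\le C_XQ\|x\|$ for some linear $\ell$, and every quasi Banach extension of $X$ by a Banach space is normable. Thus for $1<p<\infty$ our spaces $Z$ are reflexive Banach spaces. The unit of $M$ acts on them as the identity, because it does so on the subspace and the quotient.
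\item The constant $C$, and those implied by $O(\cdot)$, may change from line to line.
\end{itemize}

\section{Entropies and extensions}\label{sec:ent}

\subsection{Entropies}
\begin{definition}
An \emph{entropy} on $M$ is a function $h:L^1_+\times L^1_+\to\C$, H\"older continuous on bounded sets, such that:
\begin{itemize}
\item[(a)] $h(\f,\omega)=h(\omega,\f)$, $h(\f,0)=0$, and $h(c\f,c\omega)=c\,h(\f,\omega)$ for $c>0$;
\item[(b)] $h(\f,\omega)$ depends only on the equivalence classes of $\f$ and $\omega$;
\item[(c)] $h(\f_1,\f_2)+h(\f_1\oplus\f_2,\f_3)=h(\f_1,\f_2\oplus\f_3)+h(\f_2,\f_3)$.
\end{itemize}
We put $h(\f_1,\dots,\f_n)=\sum_{k=2}^n h(\f_1\oplus\dots\oplus\f_{k-1},\f_k)$. The entropy is \emph{trivial} if there is $K$, independent of $n$, such that
$$|h(\f_1,\dots,\f_n)|\le K\sum\|\f_i\|.$$
The space of entropies modulo trivial ones is denoted by $\E(M)$.
\end{definition}

Every entropy satisfies $|h(\f,\omega)|\le C(\|\f\|+\|\omega\|)$. By (a)--(c) the $n$-variable function is symmetric and can be computed by grouping its arguments in any way. The basic example is Shannon's entropy
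$$
h(\f_1,\dots,\f_n)=\sum_i\|\f_i\|\log\frac{\sum_j\|\f_j\|}{\|\f_i\|},
$$
which is not trivial.

\subsection{A H\"older section}
Until Section~\ref{sec:p}, $Z$ is an extension of $H$ by $H$. We first note that the actions are automatically normal.

\begin{lemma}\label{normal}
Let $A$ be a unital weak* dense $C^*$-subalgebra of $M$, possibly $M$ itself, and let $Z$ be an extension of $H$ by $H$ as $A$-bimodules. Then the actions extend to weak*-to-weak continuous actions of $M$, for which $Z$ is an extension of $M$-bimodules.
\end{lemma}

\begin{proof}
As $Z$ is reflexive, the two actions extend to commuting weak*-to-weak continuous actions of $A^{**}$. Let $c$ be the central projection generating the kernel of $A^{**}\to M$. It annihilates the subspace and the quotient, so $cZ=c^2Z=0$. Likewise $Zc=0$.
\end{proof}

\begin{lemma}\label{section}
There is a homogeneous map $s:H\to Z$ with $\pi s(\xi)=\xi$, H\"older continuous of exponent $3/4$ on bounded sets, such that
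\begin{equation}\label{equiv}
s(v\xi w)=v\,s(\xi)\,w
\end{equation}
whenever $v,w$ are partial isometries with $v^*v\xi=\xi=\xi ww^*$.
\end{lemma}

\begin{proof}
Let $q=7/3$. By the martingale estimates of \cite{elp} and Pisier's renorming theorem \cite{pis}, a twisted Hilbert space has an equivalent norm with
\begin{equation}\label{convex}
\Big\|\frac{z+z'}2\Big\|^q+c\|z-z'\|^q\le\frac{\|z\|^q+\|z'\|^q}2
\end{equation}
for some $c>0$; this holds for every $q>2$. As in \cite{bfgm}, replace the norm by $\sup\|uzu'\|$, with $u,u'$ unitary. This preserves (\ref{convex}) with a smaller $c$. By the Russo--Dye theorem, contractions of $M$ now act as contractions. After rescaling, each $\xi$ in the unit ball of $H$ has a lifting $z$ with $\|z\|^q\le1/4$.

For $\|\xi\|\le1$ let $P\xi$ be the unique minimizer of
$$E_\xi(z)=\|z\|^q+\|\xi-\pi z\|^2,$$
and put $R\xi=\xi-\pi P\xi$. Then $\|P\xi\|\le1$ and $\|R\xi\|\le1/2$. If $v^*v\xi=\xi$, then $E_{v\xi}(vz)\le E_\xi(z)$ and $E_\xi(v^*z)\le E_{v\xi}(z)$ for all $z$, so $P(v\xi)=vP\xi$. The same holds on the right. Hence $P$ and $R$ satisfy (\ref{equiv}).

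The functional $2\operatorname{Re}\la\pi(\cdot),R\xi\ra$ is a subgradient of $\|\cdot\|^q$ at $P\xi$. Use this for $\xi$ and for $\xi'$ at the midpoint of $P\xi$ and $P\xi'$. With (\ref{convex}) we get
$$
2c\|P\xi-P\xi'\|^q\le\operatorname{Re}\la\pi P\xi-\pi P\xi',R\xi-R\xi'\ra .
$$
The two vectors on the right add up to $\xi-\xi'$. Therefore
$$\|R\xi-R\xi'\|\le\|\xi-\xi'\|,\qquad \|P\xi-P\xi'\|\le C\|\xi-\xi'\|^{3/4}.$$
On the unit sphere set $s(\xi)=\sum_{k\ge0}2^{-k}P((2R)^k\xi)$. The series for $\pi s(\xi)$ telescopes to $\xi$, and the $k$-th term has H\"older constant at most $C2^{-k/4}$. Extend $s$ by homogeneity.
\end{proof}

In particular $es(\xi)=s(\xi)$ for every projection $e$ with $e\xi=\xi$. Next, a self-adjoint contraction $y$ can be written as $\int g(r)(e^{iry}-1)\,dr$ with a fixed Schwartz function $g$. Since $\|[e^{iry},\xi]\|\le|r|\,\|[y,\xi]\|$ and $\|(e^{iry}-1)\xi\|\le|r|\,\|y\xi\|$, the lemma gives, for $\|\xi\|\le1$,
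\begin{equation}\label{comm}
\|[y,s(\xi)]\|\le C\|[y,\xi]\|^{3/4},\qquad\|y\,s(\xi)\|\le C\|y\xi\|^{3/4}.
\end{equation}

\subsection{The entropy of an extension}
Given $\f_1,\dots,\f_n\in L^1_+$, choose $\zeta_i\in H$ with orthogonal left supports and $\zeta_i^*\zeta_i=\f_i$, for instance $\zeta_i=v_i\f_i^{1/2}$. Put
$$
\chi(\f_1,\dots,\f_n)=\Big\la s\Big(\sum\zeta_i\Big)-\sum s(\zeta_i),\ \sum\zeta_i\Big\ra .
$$
The first vector lies in $\ker\pi=H$. Two choices of the $\zeta_i$ differ by a partial isometry on the left, so $\chi$ is well defined by (\ref{equiv}). It is symmetric, positively homogeneous and invariant under simultaneous equivalence of the $\f_i$. For fixed $n$ it is H\"older continuous on bounded sets, by the Powers--St\o rmer inequality. For any partition $(I_j)$ of the indices,
\begin{equation}\label{group}
\chi\big((\f_i)_i\big)=\chi\Big(\Big(\sum_{i\in I_j}\f_i\Big)_j\Big)+\sum_j\chi\big((\f_i)_{i\in I_j}\big).
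\end{equation}
It follows that $h_Z(\f,\omega)=\chi(\f\oplus0,0\oplus\omega)$ is an entropy, and that $\chi=h_Z$ on families with orthogonal supports.

The class of $h_Z$ can be read from arbitrary bounded liftings. Let $\xi_1,\dots,\xi_n\in H$ be positive with orthogonal supports $e_i$, and let $\xi=\sum\xi_i$. Let $z$ and $z_i=e_iz_i$ be liftings of $\xi$ and $\xi_i$ with norms $O(\|\xi\|)$ and $O(\|\xi_i\|)$. Since $\la z_i-s(\xi_i),\xi\ra=\la z_i-s(\xi_i),\xi_i\ra$, the formula
\begin{equation}\label{lifts}
\Big\la z-\sum z_i,\xi\Big\ra=h(\xi_1^2,\dots,\xi_n^2)+O(\|\xi\|^2)
\end{equation}
holds with $h=h_Z$, uniformly in $n$. Thus the class of $h_Z$ does not depend on $s$, and it depends linearly on the class of $Z$.

\begin{theorem}\label{main}
Let $M$ be a factor of type $\II_\infty$ or $\III$ with separable predual. The map $Z\mapsto h_Z$ induces a linear isomorphism from $\Ext(L^2)$ onto $\E(M)$. Moreover, $\Ext(L^p)\cong\Ext(L^2)$ for every $1<p<\infty$.
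\end{theorem}

Injectivity is Proposition~\ref{inj}. Surjectivity is contained in Propositions~\ref{lambda} and \ref{surj}. The last assertion is Proposition~\ref{allp}.

\section{The modular group}\label{sec:mod}

\subsection{Narrow spectral pieces}
Let $\psi$ be a faithful normal state, to be chosen in Lemma~\ref{blocks}. In this section and the next, $\xi=\psi^{1/2}$, $\sigma$ is the modular group of $\psi$, and $\Delta$ is its modular operator. So $\Delta^{ir}\eta=\psi^{ir}\eta\psi^{-ir}$ and $\Delta^{1/2}x\xi=\xi x$. By the \emph{spectrum} of $x\in M$ we mean the spectral support of $x\xi$ for $\log\Delta$.

For $g\in C_c^\infty(\R)$, integrating $\sigma_r(x)$ against the Fourier transform of $g$ gives an element $g\cdot x\in M$ with $(g\cdot x)\xi=g(\log\Delta)x\xi$. By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{carlson}
\|g\cdot x\|\le C(\|g\|_2\|g'\|_2)^{1/2}\|x\|.
\end{equation}
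Fix $0\le k\in C_c^\infty(-1,1)$ whose integer translates add up to $1$. For $0<\e\le1$, the \emph{pieces} of $x$ are $x_j=k(\cdot/\e-j)\cdot x$. They have norm at most $C\|x\|$ and spectrum within $\e$ of $t_j=\e j$. If $x$ has compact spectrum, it is the sum of $O(1/\e)$ pieces, and $\sum\|x_j\xi\|^2\le\|x\xi\|^2$. H\"older's inequality then gives
\begin{equation}\label{sum}
\sum_j(\e\|x_j\xi\|)^{3/4}=O(\e^{3/4}\e^{-5/8})\To0\qquad(\e\to0).
\end{equation}

\begin{lemma}\label{blocks}
One can choose $\psi$ and a lifting $z$ of $\xi$ with the following property. For each $t\in\R$ there are $w_t',w_t''\in H$, fixed by $\Delta$, such that
$$
\|e^{t/2}x(z+w_t'')-(z+w_t')x\|\le Ce^{|t|}(\e\|x\xi\|)^{3/4}
$$
for every contraction $x$ with spectrum within $\e\le1$ of $t$.
\end{lemma}

\begin{proof}
Write $N(x)=(\e\|x\xi\|)^{3/4}$. By the spectral theorem,
\begin{equation}\label{band}
\|\xi x-e^{t/2}x\xi\|\le e^{t/2}\e\|x\xi\|.
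\end{equation}
Consider a unit vector $\Xi=a\xi\oplus b\xi\oplus\eta$ with $a>0$ and $b=ae^{t/2}$. Let $az'$ and $bz''$ be the first two diagonal entries of $s(\Xi)$, so that $z'$ and $z''$ lift $\xi$. Applying (\ref{comm}) and (\ref{band}) to $y=v_1xv_2^*+v_2x^*v_1^*$ yields
\begin{equation}\label{twoblock}
\|e^{t/2}xz''-z'x\|+\|e^{t/2}z''x^*-x^*z'\|\le Ca^{-1}N(x).
\end{equation}
We have to arrange that $z'-z$ and $z''-z$ are fixed by $\Delta$.

\emph{Case 1: $M$ is not of type $\III_1$.} There is then a state $\psi$ whose centralizer satisfies $M_\psi'\cap M\subset M_\psi$. This is clear in the semifinite case, and follows from the discrete decomposition otherwise \cite[Chapters 4 and 5]{con}. Take $z=s(\xi)$ and $\eta=0$. By (\ref{equiv}), the vectors $z'-z$ and $z''-z$ commute with $M_\psi$.

Any $w\in H$ commuting with $M_\psi$ is fixed by $\Delta$. Indeed, $\xi w$ is a combination of four positive functionals $\omega$ commuting with $M_\psi$. For each of them $(\omega+\psi)^{ir}\psi^{-ir}$ lies in $M_\psi'\cap M\subset M_\psi$, so $\omega$ is $\sigma$-invariant. Hence $\xi\Delta^{ir}w=\xi w$, and $\xi$ has full support.

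\emph{Case 2: $M$ is of type $\III_1$.} Let $\psi$ be arbitrary. For $r\le-1$ let $e^{r/2}z_r$ be the first diagonal entry of $s(e^{r/2}\xi\oplus\eta)$, where $\eta\ge0$ and $\|\eta\|^2=1-e^r$. Any two normal states of $M$ are approximately unitarily equivalent \cite{cs}. So, by (\ref{equiv}) and continuity, $z_r$ does not depend on $\eta$. Permuting and regrouping blocks, we see that (\ref{twoblock}) holds with
$$a=e^{r/2},\qquad z'=z_r,\qquad z''=z_{r+t}\qquad(r,\ r+t\le-1).$$

Fix $\rho\le0$ and put $w_r=z_{r+\rho}-z_r\in H$; constants may now depend on $\rho$. Then $\|w_r\|\le Ce^{-r/2}$, and (\ref{twoblock}) also holds for the pair $w_r,w_{r+t}$. Let $t<0$. Taking scalar products with $\xi$ and using (\ref{band}) and its adjoint, we obtain
$$
|\la w_r-e^tw_{r+t},\zeta\ra|\le Ce^{-r/2}N(x)\qquad\text{for }\zeta=\xi x^*\text{ and }\zeta=x\xi.
$$
Replace $r$ by $r+nt$, multiply by $e^{nt}$, and sum over $n\ge0$. As $e^{nt}w_{r+nt}\to0$,
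$$
|\la w_r,\zeta\ra|\le\frac{Ce^{-r/2}}{1-e^{t/2}}\,N(x).
$$
Now let $x$ have compact spectrum in $(-\infty,0)$ and apply this estimate to its pieces. By (\ref{sum}), $w_r$ is orthogonal to $x\xi$ and $\xi x^*$. Such vectors span a dense subspace of $(\ker\log\Delta)^\perp$, so $w_r$ is fixed by $\Delta$.

Since $\rho$ was arbitrary, every $z_r-z_{-1}$ is fixed by $\Delta$. Take $z=z_{-1}$ and, given $t\in\R$, choose $r$ with $\max(r,r+t)=-1$.
\end{proof}

We keep this choice of $\psi$ and $z$ until the end of Section~\ref{sec:triv}.

\begin{lemma}\label{deriv}
If $a,b\in M$ and $a\xi=\xi b$, then
$$\sigma_r(a)z-z\sigma_r(b)=\Delta^{ir}(az-zb)\qquad(r\in\R).$$
\end{lemma}

\begin{proof}
Assume first that $b$ has compact spectrum, and let $b_j$ be its pieces. Then $a-\sum e^{t_j/2}b_j=g_\e\cdot b$, where the $g_\e$ have a common compact support, $\|g_\e\|_\infty=O(\e)$ and $\|g_\e'\|_\infty=O(1)$. By (\ref{carlson}) this difference tends to $0$ in norm. Lemma~\ref{blocks} and (\ref{sum}) now give
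$$
az-zb=\lim_{\e\to0}\sum_j\big(w_{t_j}'b_j-e^{t_j/2}b_jw_{t_j}''\big).
$$
The pieces of $\sigma_r(b)$ are the $\sigma_r(b_j)$, and $\Delta^{ir}$ fixes $w'_t$ and $w''_t$. This proves the identity. In general, apply it to $g(\cdot/n)\cdot a$ and $g(\cdot/n)\cdot b$, where $g(0)=1$, and let $n\to\infty$ using Lemma~\ref{normal}.
\end{proof}

\subsection{Invariance of $\chi$}
For $a\in M$ put $\psi_a=\xi a^*a\xi$ and
$$S(a)=\la s(a\xi)-az,\ a\xi\ra.$$
This function is norm continuous and $|S(a)|\le C\|a\|^2$. By (\ref{equiv}) it depends only on $a^*a$, and
\begin{equation}\label{chiS}
\chi(\psi_{a_1},\dots,\psi_{a_n})=S\Big(\sum v_ia_i\Big)-\sum S(a_i).
\end{equation}

\begin{proposition}\label{invariance}
For all $a_1,\dots,a_n\in M$ and $r\in\R$,
$$\chi(\psi_{\sigma_r(a_1)},\dots,\psi_{\sigma_r(a_n)})=\chi(\psi_{a_1},\dots,\psi_{a_n}).$$
\end{proposition}

\begin{proof}
By (\ref{chiS}) it suffices to prove $S(\sigma_r(a))=S(a)$. We may assume that $a$ is positive and, by continuity, invertible. The Connes cocycle $u=\psi_a^{ir}\psi^{-ir}$ is a unitary of $M$, and
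$$(a\xi u)^*(a\xi u)=\psi^{ir}\psi_a\psi^{-ir}=\psi_{\sigma_r(a)}.$$
Hence $a\xi u=b\xi$, where $b=v\sigma_r(a)$ for an isometry $v$. Since $s(b\xi)=s(a\xi)u$,
$$
S(\sigma_r(a))-S(a)=S(b)-S(a)=\la azu-bz,\ b\xi\ra .
$$
The same computation applies to $\sigma_t(a),\sigma_t(b),\sigma_t(u)$. By Lemma~\ref{deriv} for the pair $(a^{-1}b,u)$, it produces the same right-hand side. So $S(\sigma_{t+r}(a))-S(\sigma_t(a))$ does not depend on $t$. As $t\mapsto S(\sigma_t(a))$ is bounded, this difference is zero.
\end{proof}

\section{The case of trivial entropy}\label{sec:triv}

In this section $h_Z$ is trivial, with constant $K$. Thus $\chi$ is bounded on orthogonal families. We extend the bound to almost tracial families, then to all families, and finally construct a splitting.

\subsection{Almost tracial families}
\begin{lemma}\label{tracial}
Let $(\Omega_L)$ be a bounded sequence of positive vectors in $H$. For $1\le i\le n$ let $(b_{iL})_L$ be bounded in $M$, with $\|[b_{iL},\Omega_L]\|\to0$. Then, along any free ultrafilter,
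$$
\lim_L\big|\chi\big((\Omega_Lb_{iL}^*b_{iL}\Omega_L)_i\big)\big|\le5K\lim_L\sum_i\|b_{iL}\Omega_L\|^2.
$$
\end{lemma}

\begin{proof}
We omit the index $L$. The bounded sequences $b$ with $\lim\|[b,\Omega]\|=0$ form a $C^*$-algebra $A$ with trace $\tau(b)=\lim\la b\Omega,\Omega\ra$. Let $P$ be its quotient by the null ideal of $\tau$. The diagonal argument used for tracial ultraproducts shows that the unit ball of $P$ is complete in the $2$-norm. So $P$ is a finite von Neumann algebra. Let $T$ be its center-valued trace, and extend $\tau$ and $T$ to matrices without normalization.

Embed $M_k(M)$ in $M$ by means of $v_1,\dots,v_k$. Let $\Omega'$ and $z'$ be the direct sums of $k$ copies of $\Omega$ and of $s(\Omega)$. For $b\in M_k(A)$ put
$$\Phi(b^*b)=\lim\la s(b\Omega')-bz',\ b\Omega'\ra .$$
By (\ref{comm}), elements of $M_k(A)$ commute with $z'$ in the limit, and null elements annihilate $z'$ in the limit. Hence $\Phi$ is well defined on $M_k(P)_+$, compatibly as $k$ grows. It is positively homogeneous, and on each $M_k(P)_+$ it is norm continuous and bounded on bounded sets. Unitaries of $M_k(P)$ are exponentials and so lift to $M_k(A)$; by (\ref{equiv}), $\Phi$ is unitarily invariant. As in (\ref{chiS}),
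\begin{equation}\label{Phichi}
\Phi\Big(\sum b_i^*b_i\Big)-\sum\Phi(b_i^*b_i)=\lim\chi\big((\Omega'b_i^*b_i\Omega')_i\big).
\end{equation}

Let $e_i$ be orthogonal projections in $M_k(P)$ and $c_i\ge0$. Applying functions with disjoint supports to a self-adjoint lifting of $\sum ie_i$, we lift the $c_i^{1/2}e_i$ to orthogonal positive elements $b_i$. In the limit $\Omega'b_i^2\Omega'$ agrees with $b_i\Omega'^2b_i$, and these functionals have orthogonal supports. So (\ref{Phichi}) gives
\begin{equation}\label{orth}
\Big|\Phi\Big(\sum c_ie_i\Big)-\sum c_i\Phi(e_i)\Big|\le K\tau\Big(\sum c_ie_i\Big).
\end{equation}
Suppose $m=\sum_l(l/N)e_l$ is the spectral decomposition of an element of $P_+$. Let $p(m)$ be the direct sum, over $l$, of $l$ copies of $e_l$. Then $T(p(m))=NT(m)$, and two applications of (\ref{orth}) give
$$|\Phi(m)-N^{-1}\Phi(p(m))|\le2K\tau(m).$$

Now take any $m_1,\dots,m_n\in P_+$, with sum $m$. Round the spectrum of each $m_i$ down, and that of $m$ up, to multiples of $1/N$. Call the results $m_i'$ and $m'$. Then
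$$0\le T(p(m'))-\sum T(p(m_i'))\le n+1.$$
So $p(m')$ is an orthogonal sum of projections equivalent to the $p(m_i')$ and of one equivalent to a projection in $M_{n+1}(P)$. The value of $\Phi$ at the last one is bounded independently of $N$. Using (\ref{orth}) once more,
$$\Big|\Phi(m')-\sum\Phi(m_i')\Big|\le5K\tau(m')+O(1/N).$$
Let $N\to\infty$ and apply (\ref{Phichi}).
\end{proof}

\subsection{Arbitrary families}
\begin{proposition}\label{folner}
For all $\f_1,\dots,\f_n\in L^1_+$ one has $|\chi(\f_1,\dots,\f_n)|\le7K\sum\|\f_i\|$.
\end{proposition}

\begin{proof}
By density and homogeneity we may assume $\f_i=\psi_{a_i}$ and $\sum\|\f_i\|=1$. Fix $0<\delta<1$ and choose $\e>0$ with $\|(\sigma_r(a_i)-a_i)\xi\|\le\delta$ for $|r|\le\e$. For each $L$, identify $M$ with $M_L(M)$ using $L$ isometries whose range projections add up to $1$. Put
$$
\Xi=L^{-1/2}(\xi\oplus\dots\oplus\xi),\qquad A_i=\bigoplus_{k=0}^{L-1}\sigma_{k\e}(a_i).
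$$
Apply (\ref{group}) to the $nL$ diagonal blocks of the functionals $\Xi A_i^*A_i\Xi$, grouping once by $i$ and once by $k$. Each time the orthogonal families contribute at most $K$. By Proposition~\ref{invariance}, the blocks with a fixed $k$ contribute $L^{-1}\chi(\f_1,\dots,\f_n)$. Hence
\begin{equation}\label{twirl}
\big|\chi\big((\Xi A_i^*A_i\Xi)_i\big)-\chi(\f_1,\dots,\f_n)\big|\le2K.
\end{equation}

It remains to approximate the first family by an almost tracial one. Let $U=e^{i\Theta}\in M_L(\C)$ be the cyclic shift $k\mapsto k+1$, with the spectrum of $\Theta$ in $[0,2\pi)$. Put $\rho=e^{\Theta/\e}$ and $\Omega=\rho^{1/2}\Xi$. Scalar matrices commute with $\Xi$, and $\rho$ and $\rho^{-1}$ are bounded independently of $L$. The modular group of $\Omega^2$ is $\gamma_r=\operatorname{Ad}(\rho^{ir})\circ(\sigma_r\otimes\mathrm{id})$. Define
$$B_i=\frac1\e\int_0^\e\gamma_r(A_i)\,dr.$$
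The derivative of $\gamma_r(B_i)$ at $0$ is $D_i=\e^{-1}(\gamma_\e(A_i)-A_i)$. As $\rho^{i\e}=U$, the matrix $D_i$ has only one nonzero entry. The inequality $|e^{t/2}-1|\le|t|(1+e^{t/2})$, applied to the modular operator of $\Omega^2$, gives
$$\|[B_i,\Omega]\|\le\|D_i\Omega\|+\|\Omega D_i\|\To0\qquad(L\to\infty).$$
So Lemma~\ref{tracial} applies to the vectors $B_i\Xi=(B_i\rho^{-1/2})\Omega$.

Finally we compare $B_i\Xi$ with $A_i\Xi$. Writing $U^\theta=e^{i\theta\Theta}$, we have
$$
\|(B_i-A_i)\Xi\|\le\delta+\sup_{0\le\theta\le1}\|[U^\theta,A_i\Xi]\|,\qquad\|[U,A_i\Xi]\|\le\delta+o(1).
$$
Decompose $A_i\Xi$ orthogonally as $\sum p_\zeta A_i\Xi p_{\zeta'}$, where the $p_\zeta$ are the eigenprojections of $U$. With arguments taken in $[0,2\pi)$,
$$|\zeta^\theta-\zeta'^\theta|\le C\,\frac{|\zeta-\zeta'|}{|\zeta'-1|}.$$
So the terms with $|\zeta'-1|\ge\sqrt\delta$ contribute $O(\delta)+o(1)$ to $\|[U^\theta,A_i\Xi]\|^2$. Since $\|A_i\Xi p_{\zeta'}\|^2\le\|a_i\|^2/L$, the others contribute $O(\sqrt\delta)+o(1)$. Thus
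$$\limsup_L\|(B_i-A_i)\Xi\|=O(\delta^{1/4}).$$
For fixed $n$, the function $\chi$ is uniformly continuous on bounded sets. Combining (\ref{twirl}) with Lemma~\ref{tracial} and letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{The splitting}
\begin{proposition}\label{inj}
If $h_Z$ is trivial, then $Z$ splits as an extension of bimodules.
\end{proposition}

\begin{proof}
On the Hilbert space $v_1H+\dots+v_nH$ define
$$D\Big(\sum v_i\zeta_i\Big)=s\Big(\sum v_i\zeta_i\Big)-\sum v_is(\zeta_i).$$
This is a quasilinear self-map, with constant independent of $n$, and $|\la D\zeta,\zeta\ra|\le7K\|\zeta\|^2$ by Proposition~\ref{folner}. For unit vectors, quasilinearity gives
$$\la D\zeta,\eta\ra=\frac14\sum_{k=0}^3i^k\la D(\zeta+i^k\eta),\zeta+i^k\eta\ra+O(1).$$
Hence $\|D\zeta\|\le C\|\zeta\|$, with $C$ independent of $n$.

Put $\Gamma(a)=s(a\xi)-az\in H$. Suppose $\sum a_i^*\eta_i=0$, with $a_i\in M$ and $\eta_i\in H$, and let $a=\sum v_ia_i$, $\eta=\sum v_i\eta_i$. The range projection of $a$ fixes $\Gamma(a)$ and annihilates $\eta$, so $\la\Gamma(a),\eta\ra=0$. This means $\sum\la\Gamma(a_i),\eta_i\ra=-\la D(a\xi),\eta\ra$. We may rescale each pair to $(c_ia_i,\eta_i/c_i)$ so that $\|a_i\xi\|=\|\eta_i\|$. Therefore
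$$\Big|\sum\la\Gamma(a_i),\eta_i\ra\Big|\le C\sum\|a_i\xi\|\,\|\eta_i\|.$$
By the Hahn--Banach theorem, for each finite set of $a$'s there is $w\in H$ with $\|\Gamma(a)-aw\|\le2C\|a\xi\|$ on that set. The condition for $a=1$ bounds $w$, so by weak compactness one $w$ works for all $a$. Then $\lambda(a\xi)=a(z+w)$ extends to a bounded left module section $\lambda:H\to Z$.

For $b\in M$, the map $\eta\mapsto\lambda(\eta)b-\lambda(\eta b)$ is a left module endomorphism of $H$. It is therefore right multiplication by some $d(b)\in M$, and $d$ is a derivation. By the Kadison--Sakai theorem \cite{sak}, $d(b)=cb-bc$ for some $c\in M$. Then $\eta\mapsto\lambda(\eta)-\eta c$ is a bimodule section.
\end{proof}

\section{From entropies to extensions}\label{sec:real}

Fix an entropy $h$ on $M$, with H\"older exponent $\beta<1$.

\subsection{Rounding the spectrum}\label{sec:round}
Let $Q\subset M$ be a von Neumann subalgebra of type $\II_\infty$ with a faithful normal conditional expectation and a faithful normal semifinite trace $\tau$. We regard $L^p(Q,\tau)$ as a subspace of $L^p(M)$ and take the $v_i$ in $Q$. All constants below are independent of $Q$.

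Let $V$ be the cone of normal positive functionals on the center of $Q$. For $a\in L^1(Q)_+$ let $T(a)\in V$ be the restriction of $\tau(a\,\cdot)$ to the center. Each $\alpha\in V$ equals $T(q_\alpha)$ for a projection $q_\alpha$, unique up to equivalence in $Q$. A finite sum $a=\bigoplus c_iq_{\alpha_i}$ with $c_i>0$, or an element equivalent to it in $Q$, is called \emph{simple}. We write
$$\kappa*a=\bigoplus c_iq_{\kappa\alpha_i},\qquad a^{[r]}=e^r(e^{-r}*a).$$
The second operation multiplies the eigenvalues by $e^r$ and preserves $T(a)$.

We shall use an elementary fact. If $k$ is continuous on $\R_+^2$ and $k(x,y)+k(x+y,u)=k(x,y+u)+k(y,u)$, then substitution shows that
\begin{equation}\label{primitive}
\begin{gathered}
k(x,y)=f(x+y)-f(x)-f(y),\\
\text{where}\quad f(x)=\int_0^xk(u,1)\,du-\int_0^1k(x,u)\,du.
\end{gathered}
\end{equation}

\begin{lemma}\label{round}
There is a positively homogeneous function $F$ on the $Q$-equivalence classes of simple elements such that $\kappa\mapsto F(\kappa*a)$ is continuous and
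$$F(a\oplus b)=F(a)+F(b)+h(a,b).$$
If $0\le r_i\le\Lambda$, then
$$
\Big|F\Big(\bigoplus a_i^{[r_i]}\Big)-F\Big(\bigoplus a_i\Big)\Big|\le C\sum\|a_i\|_1,
$$
where $C$ depends only on $h$ and $\Lambda$.
\end{lemma}

\begin{proof}
The symmetric cocycle $h(q_\alpha,q_{\alpha'})$ makes $\C\times V$ a cancellative abelian semigroup. Its group of differences is an extension of $V-V$ by the divisible group $\C$, and so splits. This gives $F_0:V\to\C$ with
\begin{equation}\label{F0}
F_0(\alpha+\alpha')=F_0(\alpha)+F_0(\alpha')+h(q_\alpha,q_{\alpha'}).
\end{equation}
By (\ref{primitive}), on each ray $F_0$ is the sum of a continuous function and an additive one. Choose a Hamel basis of $V-V$ inside $V$, and subtract from $F_0$ an additive function so that it becomes continuous on the rays of the basis. By (\ref{F0}) it is then continuous on every cone generated by finitely many basis vectors. Each $\alpha\in V$ is a difference of two elements of such a cone, so $F_0$ is continuous on every ray. Define
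$$F\Big(\bigoplus c_iq_{\alpha_i}\Big)=\sum c_iF_0(\alpha_i)+h\big((c_iq_{\alpha_i})_i\big).$$
By (\ref{F0}), splitting a block does not change this value. So $F$ is well defined and has the properties in the first sentence.

Let $\|a\|_1=1$ and $g(\kappa)=F(\kappa*a)-\kappa F(a)$ on $[0,1]$. Then $g(1)=0$, and the bounds on $h$ give
$$|g(2\kappa)-2g(\kappa)|\le C\kappa,\qquad|g(1-\kappa)+g(\kappa)|\le C\kappa^\beta.$$
These imply $\max|g|\le\frac12\max|g|+C$, so $|g|\le C$. Iterating the first inequality, $|g(\kappa)|\le C\kappa\log(2/\kappa)$. The second then gives $|g(1-\kappa)|\le C\kappa^\beta$. Hence, for $0\le r\le\Lambda$,
$$|F(a^{[r]})-F(a)|=e^r|g(e^{-r})|\le Cr^\beta.$$
Also, $a^{[r]}$ has a representative within $2r$ of $a$ in $L^1$. By H\"older continuity and homogeneity, for all simple $a$ and $b$,
$$|F(a^{[r]}\oplus b)-F(a\oplus b)|\le Cr^\beta(\|a\|_1+\|b\|_1).$$
Now expand each $r_i/\Lambda$ in base $2$. At the $j$-th step apply the last inequality with $r=2^{-j}\Lambda$, taking for $a$ the sum of the blocks whose $j$-th digit is $1$. The errors are summable, and continuity lets us pass to the limit.
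\end{proof}

\subsection{The case $\III_\lambda$ with $\lambda>0$}\label{sec:lambda}
\begin{proposition}\label{lambda}
If $M$ is of type $\III_\lambda$, $0<\lambda\le1$, then $\E(M)$ is spanned by Shannon's entropy, and $\Ext(L^2)\to\E(M)$ is onto.
\end{proposition}

\begin{proof}
We claim that there are a continuous $f:\R_+\to\C$ and $0<\mu<1$ such that $f(\mu x)-\mu f(x)$ is additive and, uniformly in $n$,
\begin{equation}\label{mass}
h(\f_1,\dots,\f_n)=f\Big(\sum\|\f_i\|\Big)-\sum f(\|\f_i\|)+O\Big(\sum\|\f_i\|\Big).
\end{equation}
If $\lambda=1$, then $h(\f,\omega)$ depends only on $\|\f\|$ and $\|\omega\|$, by \cite{cs}. The claim follows from (\ref{primitive}) and homogeneity, with any $\mu$.

If $\lambda<1$, let $Q$ be the $\II_\infty$ factor in the discrete decomposition $M=Q\rtimes\mathbb Z$, so that $V=\R_+$. Every normal positive functional on $M$ is equivalent to one in $L^1(Q)$; see \cite{con} or \cite[Chapter XII]{tak}. The generator of $\mathbb Z$ scales the trace by $\lambda^{\pm1}$, so each simple $a$ is equivalent in $M$ to $a^{[\Lambda]}$, where $\Lambda=\log(1/\lambda)$. Put $f(x)=F(q_x)$ and $\mu=\lambda$. Since $\lambda q_x$ is equivalent to $q_{\lambda x}$, the function $f(\lambda x)-\lambda f(x)$ is additive. By continuity it is enough to check (\ref{mass}) for simple $\f_i$ with nonzero eigenvalues in $[1,e^\Lambda]$. Lemma~\ref{round} lets us move all these eigenvalues to $1$, which proves the claim.

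A continuous additive function is linear. Thus, after subtracting from $f$ a multiple of $x\log x$, we have $f(\mu x)=\mu f(x)$, and then $|f(x)|\le Cx$. By (\ref{mass}), $h$ is a multiple of Shannon's entropy plus a trivial one.

Finally, $Z_2(M)$ does not split \cite{c-kp}. By Proposition~\ref{inj} its entropy is not trivial, so it spans $\E(M)$.
\end{proof}

\subsection{The cases $\II_\infty$ and $\III_0$}
Let $Q$ be as in Section~\ref{sec:round}, and let $\mathfrak F$ be the ideal of elements of $Q$ whose support has finite trace.

\begin{lemma}\label{quasi}
There is a scalar quasilinear function $\Phi$ on $(\mathfrak F,\|\cdot\|_1)$ such that $\Phi(a)=F(a)+O(\|a\|_1)$ for simple $a$, and
$$|\Phi(xy)-\Phi(yx)|\le C\|x\|_2\|y\|_2\qquad(x,y\in\mathfrak F).$$
All constants depend only on $h$.
\end{lemma}

\begin{proof}
Write $a\wedge r=\min(a,r)$. For $a,b\in\mathfrak F_+$ with $T(a)=T(b)$, put
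$$W(a,b)=\int_0^\infty\|T(a\wedge r)-T(b\wedge r)\|\,\frac{dr}r .$$
Think of $a$ as a $V$-valued mass distributed over its spectrum. Since
$$\int_0^\infty|\min(1,r/c)-\min(1,r/c')|\,\frac{dr}r=|\log(c/c')|,$$
moving mass from $c$ to $c'$ costs at most its norm times $|\log(c/c')|$. We claim that for simple $a,b$ with $T(a)=T(b)$,
\begin{equation}\label{transport}
|F(a)-F(b)|\le C\big(\|a\|_1+W(a,b)\big).
\end{equation}

By Lemma~\ref{round} we may assume that all nonzero eigenvalues are powers of $2$. For a finitely supported sequence $m=(m_k)_{k\in\mathbb Z}$ in $V$, let $\|m\|=\sum\|m_k\|$ and
$$G(m)=F\Big(\bigoplus_k2^kq_{2^{-k}m_k}\Big).$$
Then $G(m+m')=G(m)+G(m')+O(\|m\|+\|m'\|)$. For the shift $(\Sigma m)_k=m_{k-1}$ we have $G(\Sigma m)=2G(m/2)=G(m)+O(\|m\|)$. Let $m,m'$ represent $a,b$, and put $J_k=\sum_{l\le k}(m_l-m_l')$. This sequence is finitely supported, and
$$m+J^-+\Sigma J^+=m'+J^++\Sigma J^-.$$
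So $|F(a)-F(b)|\le C(\|a\|_1+\|J\|)$. For $2^k\le r\le2^{k+1}$,
$$T(a\wedge r)-T(b\wedge r)=J_k+r\sum_{l>k}2^{-l}(m_l-m_l').$$
Integrating and summing over $k$ gives $\|J\|\le C(\|a\|_1+W(a,b))$, which proves (\ref{transport}).

Each $a\in\mathfrak F_+$ has a simple companion $a^\flat$ with $T(a^\flat)=T(a)$ and $W(a,a^\flat)\le\|a\|_1$. To get one, move the mass below $2^{-N}$ up to $2^{-N}$ and round the rest down to powers of $2$. The cost is at most $2^{-N}\tau(\operatorname{supp}a)+\|a\|_1\log2$. Choose $a^\flat$ homogeneously and set $\Phi(a)=F(a^\flat)$. Then (\ref{transport}) holds for $\Phi$ on $\mathfrak F_+$, and $\Phi=F+O(\|\cdot\|_1)$ on simple elements. In particular,
\begin{gather*}
\Phi(a\oplus b)=\Phi(a)+\Phi(b)+O(\|a+b\|_1),\\
\Phi(x^*x)=\Phi(xx^*)+O(\|x\|_2^2).
\end{gather*}

The formula $\tau(a\wedge r)=\inf_e\{r\tau(e)+\tau(a(1-e))\}$, with $e$ running over projections, shows that $a\mapsto\tau(a\wedge r)$ is concave. Taking joins of projections shows that it is subadditive. Applying both facts on every central summand,
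$$T((a+b)\wedge r)\le T((a\oplus b)\wedge r)\le T((a+b)\wedge2r).$$
Hence $W(a+b,a\oplus b)\le\|a+b\|_1\log2$, and so $\Phi$ is additive on $\mathfrak F_+$ up to $O(\|a+b\|_1)$.

Extend $\Phi$ to $\mathfrak F$ through the positive and negative parts of the real and imaginary parts. The extension is additive and complex homogeneous up to errors $O(\|\cdot\|_1)$, and a perturbation of that size makes it exactly homogeneous. The commutator estimate follows by polarizing the estimate for $\Phi(x^*x)-\Phi(xx^*)$.
\end{proof}

\begin{proposition}\label{surj}
If $M$ is of type $\II_\infty$ or $\III_0$, then $\Ext(L^2)\to\E(M)$ is onto.
\end{proposition}

\begin{proof}
Consider the pairs $(\ell,x)$, where $x\in\mathfrak F$ and $\ell$ is a linear functional on $\mathfrak F$, for which
$$\|(\ell,x)\|=\|x\|_2+\sup_{\|y\|_2\le1}|\ell(y)-\Phi(yx)|$$
is finite. By Lemma~\ref{quasi} this is a quasinorm, and the action
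$$a(\ell,x)b=\big(y\mapsto\ell(bya),\ axb\big)\qquad(a,b\in Q)$$
is bounded. The pairs with $x=0$ form a copy of $L^2(Q)$. Kalton's theorem, applied to $y\mapsto\Phi(yx)$, shows that each $x$ has a lifting of quasinorm at most $C\|x\|_2$. So the completion $Z_Q$ is a self-extension of the $Q$-bimodule $L^2(Q)$, with constants depending only on $h$.

Let $x_i$ be simple, with orthogonal supports $e_i$ and sum $x$. For bounded liftings $(\ell,x)$ and $(\ell_i,x_i)=e_i(\ell_i,x_i)$, the left side of (\ref{lifts}) is
\begin{align*}
\ell(x)-\sum\ell_i(x_i)&=F(x^2)-\sum F(x_i^2)+O(\|x\|_2^2)\\
&=h(x_1^2,\dots,x_n^2)+O(\|x\|_2^2).
\end{align*}
By approximation, (\ref{lifts}) holds in $Z_Q$ for all positive orthogonal families in $L^2(Q)$. If $M$ is of type $\II_\infty$, take $Q=M$ and we are done.

If $M$ is of type $\III_0$, there are subalgebras $Q_1\subset Q_2\subset\cdots$ of type $\II_\infty$, with weak* dense union and faithful normal expectations $E_k=E_kE_{k+1}$; see \cite[Corollaire 5.3.6]{con} and \cite[Section 8]{hs}. The spaces $H_k=L^2(Q_k)$ increase and have dense union in $H$. Let $A$ be the norm closure of $\bigcup Q_k$.

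In an ultraproduct of the $Z_{Q_k}$, let $Y$ consist of the classes $(z_k)$ for which $\pi z_k$ converges in norm in $H$ along the ultrafilter. The limit maps $Y$ onto $H$, and its kernel is the ultraproduct of the $H_k$. The weak limit maps that kernel onto $H$. Dividing $Y$ by the kernel of this second map, we get an extension $Z$ of $H$ by $H$ as $A$-bimodules. By Lemma~\ref{normal} it is an extension of $M$-bimodules.

Since the constants are uniform in $k$, formula (\ref{lifts}) passes to $Z$ for positive orthogonal families in $\bigcup H_k$. Any finite family in $L^1_+$ can be approximated by one in some $L^1(Q_k)_+$, which can be made orthogonal by isometries of $Q_1$. By continuity, $h_Z-h$ is trivial.
\end{proof}

\section{Isomorphisms of spaces of extensions}\label{sec:p}

We change the exponent as in \cite[Section 4]{c2}. By \cite[Theorem 2.5]{js}, if $1/p=1/m+1/r$, then the left module homomorphisms $L^m\to L^p$ are exactly the right multiplications by elements of $L^r$, with equal norms.

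A finite family $(f_i)$ in $L^m$ is contained in $Mf$, where $f=(\sum f_i^*f_i+\psi^{2/m})^{1/2}$ for any faithful normal state $\psi$. As $f$ has full support, $Mf$ is a free module. Thus $L^m$ is a directed union of free modules, and so it is flat. It also follows that multiplication maps the algebraic tensor product $L^k\otimes_ML^m$ injectively into $L^t$, where $1/t=1/k+1/m$. By polar decomposition, each $g\in L^t$ is a product $g_1g_2$ with $\|g\|_t=\|g_1\|_k\|g_2\|_m$.

\begin{lemma}\label{vanish}
If $1<p<m<\infty$, every extension of Banach left modules $0\To L^p\To W\stackrel\pi\To L^m\To0$ splits.
\end{lemma}

\begin{proof}
Let $p'$ be conjugate to $p$ and $1/t=1/p'+1/m<1$. By flatness,
$$0\To L^1\To L^{p'}\otimes_MW\To L^t\To0$$
is exact. Extend $\tr$ to a linear functional $\Theta$ on the middle space.

Suppose $\sum_{i\le3}\eta_i\pi(w_i)=0$. Put $\eta=\sum\eta_iv_i^*$ and $w=\sum v_iw_i$, and let $e$ be the right support of $\eta$. Then $ew\in L^p$ and $\sum\eta_i\otimes w_i=\eta\otimes ew$. After rescaling so that $\|\eta_i\|=\|w_i\|$, this gives
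\begin{equation}\label{three}
\Big|\sum_{i\le3}\Theta(\eta_i\otimes w_i)\Big|\le C\sum_{i\le3}\|\eta_i\|\,\|w_i\|.
\end{equation}
For $g\in L^t$ choose homogeneously a factorization $g=\eta_g\pi(w_g)$ with $\|\eta_g\|\|w_g\|\le C\|g\|$. By (\ref{three}) the function $g\mapsto\Theta(\eta_g\otimes w_g)$ is quasilinear. Since $L^t$ has nontrivial type, we can make it bounded by subtracting from $\Theta$ a linear functional on $L^t$. Then (\ref{three}) gives $|\Theta(\eta\otimes w)|\le C\|\eta\|\|w\|$ for all $\eta$ and $w$. The formula $\tr(\eta Pw)=\Theta(\eta\otimes w)$ defines a bounded module projection $P:W\to L^p$.
\end{proof}

\begin{proposition}\label{allp}
If $1<p<r<\infty$, then $\Ext(L^p)\cong\Ext(L^r)$.
\end{proposition}

\begin{proof}
Let $1/p=1/m+1/r$. For a self-extension $Z$ of $L^p$, let $Z^\sharp$ be the space of bounded left module maps $L^m\to Z$, with the action $(aRb)(f)=R(fa)b$. Lemma~\ref{vanish}, applied to a pull-back, shows that every homomorphism $L^m\to L^p$ lifts to $Z$. So $Z^\sharp$ is a self-extension of $L^r$. The construction commutes with Baer sums and scalar multiples.

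Suppose $Z^\sharp$ has a bimodule section $\lambda$. The bounded bilinear map $(f,g)\mapsto\lambda(g)(f)$ is balanced over $M$. It induces a bounded bimodule section from $L^m\otimes_ML^r=L^p$ to $Z$. This proves injectivity.

Now let $Y$ be a self-extension of $L^r$. Its dual $Y^*$ is a self-extension of $L^{r'}$, and $1/r'=1/m+1/p'$. By the right-handed version of the construction, the space $X$ of bounded right module maps $L^m\to Y^*$ is a self-extension of $L^{p'}$. So $Z=X^*$ is a self-extension of $L^p$. The formula
$$\la j(y)(f),R\ra=\la R(f),y\ra\qquad(y\in Y,\ f\in L^m,\ R\in X)$$
defines a bimodule homomorphism $j:Y\to Z^\sharp$ which induces the identity at both ends. Hence $Y$ is equivalent to $Z^\sharp$.
\end{proof}

This completes the proof of Theorem~\ref{main}. Since $Z_p(M)$ does not split \cite{c-kp}, Proposition~\ref{lambda} gives:

\begin{corollary}
Let $M$ be of type $\III_\lambda$, $0<\lambda\le1$, and let $1<p<\infty$. Then $\Ext(L^p)$ is spanned by the class of $Z_p(M)$. In particular, the middle term of every nontrivial self-extension of $L^p$ is isomorphic to $Z_p(M)$ as a bimodule.
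\end{corollary}

\section{The flow of weights}\label{sec:flow}

Let $N$ be the continuous core of $M$, with trace $\tau$ and dual action $\theta$, so that $\tau\circ\theta_r=e^{-r}\tau$. The flow of weights is the restriction of $\theta$ to the center $\mathscr Z$ of $N$. For $\f\in L^1_+$ and $c\in\mathscr Z$ put $\hat\f(c)=\tau(c\,1_{(1,\infty)}(\f))$. Haagerup and St\o rmer \cite{hs} proved that
$$\inf_{u\text{ unitary}}\|u\f u^*-\omega\|=\|\hat\f-\hat\omega\|,$$
and that, for the factors considered here, $\f\mapsto\hat\f$ has range
$$\mathscr P=\{\nu\in\mathscr Z_*^+:\ \nu\circ\theta_r\ge e^{-r}\nu\text{ for all }r\ge0\}.$$
Direct sums become sums, and multiplication by $e^{-r}$ becomes $\nu\mapsto e^{-r}\nu\circ\theta_{-r}$. So entropies are exactly the normalized symmetric $2$-cocycles $h$ on the semigroup $\mathscr P$ which are H\"older continuous on bounded sets and satisfy
$$h(e^{-r}\nu\circ\theta_{-r},\ e^{-r}\nu'\circ\theta_{-r})=e^{-r}h(\nu,\nu').$$

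\begin{corollary}
For $1<p<\infty$, the space $\Ext(L^p)$ depends only on the flow of weights of $M$. It is infinite dimensional if $M$ is of type $\II_\infty$ or $\III_0$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{main} and the preceding description. For $c\in\mathscr Z$ put $G_c(0)=0$ and
\begin{gather*}
G_c(\f)=\int_0^{\log\|\f\|}\hat\f(\theta_{-r}c)\,dr,\\
h_c(\f,\omega)=G_c(\f\oplus\omega)-G_c(\f)-G_c(\omega).
\end{gather*}
On bounded sets $G_c$ has modulus of continuity $O(\delta\log(1/\delta))$. For $t>0$, the function $G_c(t\f)-tG_c(\f)$ is additive under direct sums. Hence $h_c$ is an entropy.

Suppose $\E(M)$ is finite dimensional. Let $B$ be the space of those $c$ for which $h_c$ is trivial, with best constant $K(c)$. It is complete under the norm $\|c\|+K(c)$ and has finite codimension in $\mathscr Z$. By the open mapping theorem $B$ is closed, and $K(c)\le C\|c\|$ on $B$.

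In types $\II_\infty$ and $\III_0$ the flow of weights is ergodic and faithful, so its Arveson spectrum is $\R$. Take $0\ne g\in\mathscr Z$ with spectrum in $[\e/2,\e]$, and let $c$ be the derivative of $\theta_{-r}g$ at $0$. Then $\|c\|\le\e\|g\|$ by Bernstein's inequality. Moreover $c\in B$, because
$$G_c(\f)=\hat\f(\theta_{-\log\|\f\|}g)-\hat\f(g)$$
is an additive function up to $O(\|\f\|)$. Evaluating $h_c$ at $n$ copies of a state $\f$ gives
$$|\hat\f(\theta_{-\log n}g-g)|\le C\e\|g\|.$$
For each normal state $\nu$ of $\mathscr Z$, the state $\int_0^\infty e^{-r}\nu\circ\theta_{-r}\,dr$ belongs to $\mathscr P$. On translates of $g$ it differs from $\nu$ by at most $\e\|g\|$. Since the gaps between the numbers $\log n$ are bounded, we conclude that
$$\|\theta_{-r}g-g\|\le C\e\|g\|\qquad(r\ge0).$$
The time averages of $\theta_{-r}g$ tend to $0$ in norm, so $\|g\|\le C\e\|g\|$. This is impossible for small $\e$.
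\end{proof}

\section{Concluding remarks}

$\bigstar$ A self-extension of the bimodule $L^2$ splits as soon as $Z$ has cotype $2$. Indeed, with the notation of (\ref{lifts}), cotype $2$ gives $\sum\|e_is(\xi)\|^2\le C\|\xi\|^2$. So
$$h_Z(\xi_1^2,\dots,\xi_n^2)=\sum\la e_is(\xi)-s(\xi_i),\xi_i\ra=O(\|\xi\|^2),$$
and Proposition~\ref{inj} applies.

$\bigstar$ We have not treated $0<p\le1$, finite factors, or algebras with nontrivial center. For $p\le1$ the difficulty lies in Section~\ref{sec:p}, which relies on duality.

$\bigstar$ In type $\III_\lambda$ with $\lambda>0$, every extension is a multiple of the one obtained by differentiating the scale $L^p(M)$. Kalton \cite{k-diff} showed that all centralizers on commutative $L^p$, $1<p<\infty$, are linear combinations of differentials of interpolation scales. Our construction in type $\III_0$ produces no scale, and we do not know whether the analogous statement holds there.

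\end{document}
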